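\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\lier}[1]{\mathfrak{#1}_{0}}
\def\Hom{\mathrm{Hom}}
\def\Ker{\mathrm{Ker}\,}
\def\Ind{\mathrm{Ind}}
\def\Dim{\mathrm{Dim}\,}
\def\Wh{\mathrm{Wh}}
\def\diag{\mathrm{diag}}
\def\I{\iota}

\title[Whittaker models on $Spin(2n,2)$]
{Character identities and discrete series Whittaker models on $Spin(2n,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Taniguchi's formulas for the dimensions of the spaces of algebraic and continuous Whittaker models of the discrete series of $Spin(2n,2)$. Schmid's character identities turn both dimensions into an alternating sum of dimensions of representations of $Spin(2n-2)$. This sum telescopes on restriction to $Spin(2n-3)$.
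\end{abstract}

\maketitle

\section{Introduction}

Fix an Iwasawa decomposition $G_{\R}=K_{\R}A_{\R}N_{\R}$ of a connected semisimple linear Lie group, and a non-degenerate unitary character $\eta$ of $N_{\R}$. The group $G_{\R}$ acts by left translation on the space $C^{\infty}(G_{\R}/N_{\R};\eta)$ of smooth functions satisfying $F(gx)=\eta(x)^{-1}F(g)$ for $x\in N_{\R}$. An irreducible Harish-Chandra module $\pi$, with smooth globalization $\pi_{\infty}$, has two spaces of Whittaker models,
\[
\Hom_{\lie{g},K_{\R}}(\pi,C^{\infty}(G_{\R}/N_{\R};\eta))
\supset
\Hom^{\infty}_{G_{\R}}(\pi_{\infty},C^{\infty}(G_{\R}/N_{\R};\eta)).
\]
The first consists of the algebraic models and the second of the continuous ones.

H.~Matumoto (\cite{M1}, \cite{M2}) related these spaces to the Bernstein degree and the wave front set of $\pi$. When $G_{\R}$ is not quasi-split, their dimensions can grow with the parameter of $\pi$, and it is a further problem to compute them. K.~Taniguchi \cite{T1} solved this problem for the discrete series of $Spin(2n,2)$, $n\geq2$. The quasi-split case $n=2$ had been treated by T.~Hayata and T.~Oda \cite{HO}.

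Let us state his result. The Harish-Chandra parameters of $Spin(2n,2)$ fall into chambers $\Xi_{m,\pm}$, $1\leq m\leq n+1$ (\S\ref{subsection:parameters}). For $\Lambda\in\Xi_{m,\pm}$, let $\pi_{\Lambda}$ be the discrete series representation, $\pi_{\Lambda}^{\ast}$ its contragredient, and $(\lambda_{1},\dots,\lambda_{n};\lambda_{n+1})$ the Blattner parameter of $\pi_{\Lambda}$. If $2\leq m\leq n$, put
\begin{equation}\label{eq:d}
d(\Lambda):=
\sum_{\genfrac{}{}{0pt}{}{
\lambda_1 \geq \mu_1 \geq \lambda_2 \geq \dots \geq \mu_{m-2} \geq \lambda_{m-1}}
{\lambda_m \geq \mu_1' \geq \lambda_{m+1} \geq \dots \geq \mu_{n-m}' \geq |\lambda_n|}}
\dim V_{(\mu_1,\dots,\mu_{m-2},\mu_1',\dots,\mu_{n-m}')}^{Spin(2n-3)},
\end{equation}
where the $\mu_{p}$ and $\mu_{p}'$ run over $\lambda_{1}+\Z$. For $n=2$ this means $d(\Lambda)=1$.

\begin{theorem}[Taniguchi]\label{thm:algebraic}
Let $G_{\R}=Spin(2n,2)$ and $\Lambda\in\Xi_{m,\pm}$.
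\begin{enumerate}
\item
The space of algebraic Whittaker models of $\pi_{\Lambda}$ is non-zero exactly when $2\leq m\leq n$.
\item
In that case its dimension is $4d(\Lambda)$.
\end{enumerate}
\end{theorem}

The continuous models depend on the sign of the real number $\eta_{2}$ defined in \eqref{eq:eta}.

\begin{theorem}[Taniguchi]\label{thm:continuous}
For $\Lambda\in\Xi_{m,\pm}$ with $2\leq m\leq n$,
\[
\dim\Hom^{\infty}_{G_{\R}}((\pi_{\Lambda}^{\ast})_{\infty},C^{\infty}(G_{\R}/N_{\R};\eta))
=
\begin{cases}
d(\Lambda) & \text{if } \mp\eta_{2}>0,\\
0 & \text{if } \mp\eta_{2}<0.
\end{cases}
\]
\end{theorem}

In \cite{T1}, the sum \eqref{eq:d} comes from J.~T.~Chang's description \cite{C} of associated cycles, which gives the dimension up to a constant factor. To see that this factor is $4$, H.~Yamashita's differential-difference equations \cite{Y} are written in a Gelfand-Tsetlin basis and solved by Mellin-Barnes integrals. That calculation occupies most of the paper. The sign condition is then obtained from the growth of one of the integrals, together with \cite{M2} and the theorem of Schmid and Vilonen \cite{SV}.

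The purpose of this paper is to prove both theorems without associated cycles, wave front sets or the differential-difference equations. No result of \cite{T1} is used. Its Mellin-Barnes formulas, which describe the individual Whittaker functions, are not needed for the count and are not rederived here.

Our method is to start in the holomorphic chamber $\Xi_{1,+}$, where there are no Whittaker models, and to cross $m-1$ walls to reach $\Xi_{m,+}$. Each wall contributes a module induced from $Spin(2n-2)\times SL(2,\R)$, whose Whittaker models are easy to count. The outcome is
\begin{equation}\label{eq:alternating}
d(\Lambda)=\dim\sigma_{m-1}-\dim\sigma_{m-2}+\dots+(-1)^{m}\dim\sigma_{1},
\end{equation}
where $\sigma_{j}$ is the irreducible representation of $Spin(2n-2)$ whose infinitesimal character is $(\Lambda_{1},\dots,\Lambda_{n})$ with $\Lambda_{j}$ deleted.

Reaching the discrete series of a Hermitian group from the holomorphic chamber is W.~Schmid's idea \cite{S1}. H.~Hecht and D.~Mili\v{c}i\'c \cite{HM} applied his identities to the decay of matrix coefficients. Counting Whittaker vectors by exactness, and sharing those of a principal series among modules conjugate under automorphisms, go back to B.~Kostant \cite{Ko}. Exactness and Jacquet integrals are also the tools of Taniguchi's recent work \cite{T2} on split groups.

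The paper is arranged in the following way. \S\ref{section:group} describes the group, one of its parabolic subgroups, and its discrete series. \S\ref{section:general} states the general theorems we quote, none of which is special to $Spin(2n,2)$. The proof is in \S\ref{section:determination}.

We close with some conventions, chosen to agree with \cite{T1}. A real group $H_{\R}$ has Lie algebra $\lier{h}$, with complexification $\lie{h}$. We write $\I=\sqrt{-1}$, and $V_{\mu}^{F}$ is the irreducible representation of $F$ of highest weight $\mu$. Harish-Chandra modules have finite length, and $[V]$ is the class of $V$ in their Grothendieck group. Parabolic induction is normalized.

\section{$Spin(2n,2)$ and its discrete series}\label{section:group}

\subsection{Structure of the group}\label{subsection:structure}

Let $F_{i,j}=E_{ij}-E_{ji}\in\lie{g}=\lie{so}(2n+2,\C)$, where the $E_{ij}$ are the matrix units. Let $\lier{k}=\lie{so}(2n)\oplus\lie{so}(2)$, and let $\lier{p}$ be the real span of the $\I F_{i,j}$ with $j\leq2n<i$. Then $G_{\R}=Spin(2n,2)$ is the analytic subgroup of $Spin(2n+2,\C)$ with Lie algebra $\lier{k}+\lier{p}$. Its Cartan involution is denoted by $\theta$.

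We take $\lier{a}=\R A_{1}+\R A_{2}$, where $A_{k}=\I F_{2n+k,2n-2+k}$, and let $f_{1},f_{2}$ be the dual basis. The roots in $\lier{n}$ are $f_{1}$ and $f_{2}$, of multiplicity $2n-2$, and $f_{2}\pm f_{1}$, of multiplicity one. Thus $\dim\lier{n}=4n-2$, and the little Weyl group has order $8$. A character of $N_{\R}$ is non-degenerate when it is non-trivial on the root spaces of both simple roots, $f_{1}$ and $f_{2}-f_{1}$. The second of these spaces is spanned by
\[
X:=F_{2n,2n-1}+\I F_{2n+1,2n}+\I F_{2n+2,2n-1}+F_{2n+2,2n+1}.
\]
Writing $\eta$ also for the differential of $\eta$, we define $\eta_{2}\in\R\setminus\{0\}$ by
\begin{equation}\label{eq:eta}
\eta(X)=\I\eta_{2}.
\end{equation}

Let $P_{\R}=L_{\R}A'_{\R}N'_{\R}$ be the Langlands decomposition of the standard parabolic subgroup with $\lier{a}'=\R(A_{1}+A_{2})$, and let $\bar{P}_{\R}$ be its opposite. We have $\dim N'_{\R}=4n-3$ and $\lier{l}=\lie{so}(2n-2)\oplus\lier{s}$, where $\lier{s}\simeq\lie{sl}(2,\R)$ is spanned by $X$, $\theta X$ and $H:=A_{2}-A_{1}$. Note that $[H,X]=2X$.

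The group $K_{\R}\cap L_{\R}$ is the centralizer of $A_{1}+A_{2}$ in $K_{\R}$. It is therefore the inverse image of
\[
\{\diag(h,k,k)\mid h\in SO(2n-2),\ k\in SO(2)\}
\]
under the spin covering. The kernel of the covering lies in the connected subgroup $Spin(2n-2)$, so $K_{\R}\cap L_{\R}$ and $L_{\R}$ are connected. The analytic subgroup of $\lier{s}$ is $SL(2,\R)$, acting faithfully on the last four coordinates. Hence
\[
L_{\R}\simeq Spin(2n-2)\times SL(2,\R).
\]

\subsection{Parameters of the discrete series}\label{subsection:parameters}

The elements $T_{k}=-\I F_{2k,2k-1}$, $1\leq k\leq n+1$, span a compact Cartan subalgebra $\lie{t}$. In the dual basis $\{e_{k}\}$ the roots are $\pm e_{i}\pm e_{j}$, and the weight lattice is $\mathcal{X}=\Z^{n+1}\cup(\Z+\frac12)^{n+1}$. A root is non-compact when it involves $e_{n+1}$. We write $\lie{p}^{\pm}$ for the $\pm1$ eigenspace of $\mathrm{ad}\,T_{n+1}$. Put $\Delta_{c}^{+}=\{e_{i}\pm e_{j}\mid i<j\leq n\}$ and
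\[
\Psi_{m}:=\Delta_{c}^{+}\cup\{e_{i}\pm e_{n+1}\mid i<m\}\cup\{e_{n+1}\pm e_{i}\mid m\leq i\leq n\},
\quad 1\leq m\leq n+1.
\]
This is the usual positive system for the ordering $e_{1},\dots,e_{m-1},e_{n+1},e_{m},\dots,e_{n}$. In particular, for $1\leq j\leq n$,
\begin{equation}\label{eq:walls}
\beta_{j}:=e_{n+1}-e_{j}\ \text{ is simple in }\Psi_{j},
\quad\text{and}\quad
s_{\beta_{j}}\Psi_{j}=\Psi_{j+1}.
\end{equation}

Conjugation by $\diag(1,\dots,1,-1,1,-1)$ lifts to an automorphism $\kappa$ of $G_{\R}$. It fixes $A_{\R}$ and $Spin(2n-2)$ pointwise and preserves $K_{\R}$, $N_{\R}$ and $\bar{P}_{\R}$. It changes the signs of $X$, $T_{n}$ and $T_{n+1}$.

Let $\Xi_{m,+}$ be the set of regular $\Psi_{m}$-dominant elements $\Lambda=\sum\Lambda_{i}e_{i}$ of $\mathcal{X}$, and let $\Xi_{m,-}=\kappa\,\Xi_{m,+}$. These $2n+2$ sets make up the $\Delta_{c}^{+}$-dominant Harish-Chandra parameters, and $\pi_{\Lambda}\circ\kappa\simeq\pi_{\kappa\Lambda}$. Suppose $\Lambda\in\Xi_{m,\pm}$ and $m\leq n$. The Blattner parameter $\Lambda-\rho_{c}+\rho_{n}$ has the entries
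\begin{equation}\label{eq:Blattner}
\lambda_{i}=\Lambda_{i}-n+i+1\quad(i<m),
\qquad
\lambda_{i}=\Lambda_{i}-n+i\quad(m\leq i\leq n).
\end{equation}
The parameter of $\pi_{\Lambda}^{\ast}$ is the $\Delta_{c}^{+}$-dominant conjugate of $-\Lambda$ under the compact Weyl group, namely
\begin{equation}\label{eq:dual}
\Lambda^{\ast}=(\Lambda_{1},\dots,\Lambda_{n-1},(-1)^{n}\Lambda_{n};-\Lambda_{n+1})\in\Xi_{m,\mp}.
\end{equation}

We also need names for the discrete series of the factor $SL(2,\R)$ of $L_{\R}$. Put $Z:=T_{n}+T_{n+1}$, so that $X+\theta X=2\I Z$. Both $\mathrm{ad}\,T_{n}$ and $\mathrm{ad}\,T_{n+1}$ interchange $H$ and $\I X+Z=-F_{2n+1,2n}-F_{2n+2,2n-1}$. Therefore
\[
Y_{\pm}:=H\pm(\I X+Z)\in\lie{s}
\]
is a root vector for $\pm(e_{n}+e_{n+1})$. For an integer $k\geq1$, let $D_{k}^{\pm}$ be the discrete series of $SL(2,\R)$ whose Harish-Chandra parameter takes the value $\pm k$ on $Z$. It is generated by a vector $v$ with
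\begin{equation}\label{eq:extreme}
Zv=\pm(k+1)v,\qquad Y_{\mp}v=0.
\end{equation}

\section{Whittaker models and characters}\label{section:general}

In this section $G_{\R}$ may be any connected semisimple linear group, and $\eta$ is a non-degenerate unitary character of $N_{\R}$.

\subsection{Whittaker vectors}

The Gelfand-Kirillov dimension of a Harish-Chandra module $V$ satisfies $\Dim V\leq\dim\lier{n}$ (\cite{V1}). Let $w(V)$ be the Bernstein degree of $V$ if equality holds, and $0$ otherwise. The function $w$ is additive in exact sequences, and it does not change when $V$ is twisted by an automorphism.

\begin{theorem}\label{thm:quoted algebraic}
\begin{enumerate}
\item
{\rm(Matumoto \cite{M1})}
If $V$ is irreducible, its space of algebraic Whittaker models has dimension $w(V)$.
\item
{\rm(Kostant \cite{Ko}, Lynch \cite{L}; see also \cite{M1}, \cite{A})}
Let $V$ be induced from an irreducible representation of dimension $r$ of a minimal parabolic subgroup. Then $w(V)$ is $r$ times the order of the little Weyl group.
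\end{enumerate}
\end{theorem}

Part (2) is usually stated for the dimension of the space of Whittaker vectors in the algebraic dual of $V$. That dimension is $w(V)$ by \cite{M1}.

Next let $\Wh_{\eta}^{\infty}(V)$ be the space of continuous linear forms $\xi$ on $V_{\infty}$ with $\xi(xv)=\eta(x)\xi(v)$ for $x\in N_{\R}$, and let $w_{\eta}^{\infty}(V)$ be its dimension. Sending $\xi$ to the map $v\mapsto(g\mapsto\xi(g^{-1}v))$ identifies $\Wh_{\eta}^{\infty}(V)$ with the space of continuous Whittaker models.

\begin{theorem}\label{thm:quoted continuous}
\begin{enumerate}
\item
{\rm(Casselman; \cite[\S8]{CHM})}
The functor $\Wh_{\eta}^{\infty}$ is exact.
\item
{\rm(Wallach \cite[Theorems~15.4.1, 15.6.7]{W}; see also \cite{B})}
Let $P_{\R}=L_{\R}A'_{\R}N'_{\R}$ be a standard parabolic subgroup, possibly minimal, and let $\tau$ be a discrete series representation of $L_{\R}$. For every $\nu\in(\lie{a}')^{\ast}$ there is an isomorphism
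\[
\Wh^{\infty}_{\eta|L_{\R}\cap N_{\R}}(\tau)
\simeq
\Wh^{\infty}_{\eta}\bigl(\Ind_{\bar{P}_{\R}}^{G_{\R}}(\tau\otimes e^{\nu})\bigr).
\]
It sends $\xi$ to the holomorphic continuation in $\nu$ of the Jacquet integral $f\mapsto\int_{N'_{\R}}\xi(f(x))\eta(x)^{-1}dx$, where $G_{\R}$ acts on the functions $f$ by right translation.
\end{enumerate}
\end{theorem}

Thus both $w$ and $w_{\eta}^{\infty}$ are linear functions on the Grothendieck group. We have $w_{\eta}^{\infty}(V)\leq w(V)$ for irreducible $V$, and hence for every module $V$.

\subsection{Schmid's results}

Suppose that $G_{\R}$ lies in a simply connected complexification and has a compact Cartan subalgebra $\lie{t}$, with weight lattice $\mathcal{X}$. For each positive system $\Psi$ there is a unique family of virtual Harish-Chandra modules $\Theta(\Psi,\Lambda)$, $\Lambda\in\mathcal{X}$, with the following properties (\cite{S2}, \cite[\S7.2]{V2}).
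\begin{enumerate}
\item[(a)]
$\Theta(\Psi,\Lambda)$ has infinitesimal character $\Lambda$.
\item[(b)]
For every finite dimensional representation $F$ of $G_{\R}$, we have $\Theta(\Psi,\Lambda)\otimes F=\sum_{\mu}\Theta(\Psi,\Lambda+\mu)$, where $\mu$ runs over the weights of $F$ with multiplicity.
\item[(c)]
$\Theta(\Psi,\Lambda)=[\pi_{\Lambda}]$ if $\Lambda$ is regular and $\Psi$-dominant.
\end{enumerate}

Given a non-compact root $\beta$, choose a parabolic subgroup $P_{\beta}=L_{\beta}A_{\beta}N_{\beta}$ of $G_{\R}$ such that the Lie algebra of $A_{\beta}$ is a line in $(\lie{g}_{\beta}+\lie{g}_{-\beta})\cap\lier{g}$. Then $\Ker\beta\subset\lie{t}$ is a compact Cartan subalgebra for $L_{\beta}$, and the roots of $L_{\beta}$ are the roots orthogonal to $\beta$. We need Schmid's identity only when $L_{\beta}$ is connected.

\begin{theorem}[\cite{S1}, \cite{S2}; see also {\cite[\S8.4]{V2}}]\label{thm:Schmid}
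Let $\beta$ be a non-compact simple root of $\Psi$ for which $L_{\beta}$ is connected. Let $\Lambda\in\mathcal{X}$ satisfy $\langle\Lambda,\alpha\rangle>0$ for all $\alpha\in\Psi$ orthogonal to $\beta$. Then
\[
\Theta(\Psi,\Lambda)+\Theta(s_{\beta}\Psi,\Lambda)
=[\Ind_{P_{\beta}}^{G_{\R}}(\tau\otimes e^{\nu})],
\]
where $\tau$ is the discrete series of $L_{\beta}$ with Harish-Chandra parameter $\Lambda|_{\Ker\beta}$, and $\nu$ is the split part of the Cayley transform of $\Lambda$.
\end{theorem}

The value of $\nu$ will play no role.

\section{Determination of the dimensions}\label{section:determination}

We return to $G_{\R}=Spin(2n,2)$. We first count the Whittaker models of the modules induced from $\bar{P}_{\R}$. Then we express $\pi_{\Lambda}$ through these modules and evaluate the resulting sum.

\subsection{Induced modules}

For an irreducible representation $\sigma$ of $Spin(2n-2)$, an integer $k\geq1$ and $\nu\in(\lie{a}')^{\ast}$, put
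\[
I^{\pm}(\sigma,k,\nu):=\Ind_{\bar{P}_{\R}}^{G_{\R}}\bigl((\sigma\boxtimes D_{k}^{\pm})\otimes e^{\nu}\bigr).
\]

\begin{proposition}\label{prop:induced}
\begin{enumerate}
\item
$w(I^{\pm}(\sigma,k,\nu))=4\dim\sigma$.
\item
$w_{\eta}^{\infty}(I^{\pm}(\sigma,k,\nu))$ is $\dim\sigma$ if $\pm\eta_{2}>0$, and $0$ if $\pm\eta_{2}<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $D_{k}^{+}$, $D_{k}^{-}$ and the irreducible $k$-dimensional representation $F_{k}$ are the composition factors of a principal series of $SL(2,\R)$.

(1) Write $I^{\pm}=I^{\pm}(\sigma,k,\nu)$, and define $I^{0}$ in the same way with $F_{k}$ in place of $D_{k}^{\pm}$. By induction in stages, $[I^{+}]+[I^{-}]+[I^{0}]$ is the class of a principal series of $G_{\R}$, induced from a representation of dimension $\dim\sigma$. Theorem~\ref{thm:quoted algebraic} (2) gives
\[
w(I^{+})+w(I^{-})+w(I^{0})=8\dim\sigma.
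\]
Since $\kappa Z=-Z$, twisting by $\kappa$ interchanges $I^{+}$ and $I^{-}$. So $w(I^{+})=w(I^{-})$, and it remains to show that $w(I^{0})=0$.

The module $I^{0}$ consists of sections of a vector bundle of finite rank over the compact manifold $K_{\R}/(K_{\R}\cap L_{\R})$, of dimension $4n-3$. Let $V_{0}$ be a finite dimensional $K_{\R}$-stable generating subspace, and let $U(\lie{g})_{r}$ be the standard filtration. The weights of $U(\lie{g})_{r}V_{0}$ have norm $O(r)$, so the Casimir operator of $K_{\R}$ has eigenvalues $O(r^{2})$ on this space. This operator is elliptic on the bundle, and Weyl's law gives $\dim U(\lie{g})_{r}V_{0}=O(r^{4n-3})$. Hence $\Dim I^{0}<\dim\lier{n}$.

(2) Let $c^{\pm}$ be the dimension of the space of continuous linear forms $\xi$ on $(D_{k}^{\pm})_{\infty}$ with $\xi\circ X=\I\eta_{2}\xi$. By Theorem~\ref{thm:quoted continuous} (2), $w_{\eta}^{\infty}(I^{\pm})=c^{\pm}\dim\sigma$. There is no such non-zero form on $F_{k}$, where $X$ is nilpotent. So Theorem~\ref{thm:quoted continuous}, applied to the principal series of $SL(2,\R)$, gives $c^{+}+c^{-}=1$. It suffices to show that $c^{\pm}=0$ when $\pm\eta_{2}<0$.

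The vector $v$ of \eqref{eq:extreme} satisfies $Hv=(k+1)v\pm\I Xv$. Hence $u(t):=\xi(\exp(tH)v)$ satisfies $u'=(k+1\mp\eta_{2}e^{2t})u$, and
\[
u(t)=C\exp\bigl((k+1)t\mp\eta_{2}e^{2t}/2\bigr).
\]
Because $\xi$ is continuous, $u$ grows at most exponentially. If $\pm\eta_{2}<0$, this forces $C=0$. Then $\xi(X^{a}H^{b}v)=(\I\eta_{2})^{a}u^{(b)}(0)=0$ for all $a,b\geq0$. The vectors $X^{a}H^{b}v$ span $D_{k}^{\pm}$, since $X,H,Z$ is a basis of $\lie{s}$. Therefore $\xi=0$.
\end{proof}

\subsection{Reduction to the holomorphic chamber}

Let $\Lambda\in\Xi_{m,\pm}$, $1\leq m\leq n+1$. Then $\Lambda_{1}>\dots>\Lambda_{n-1}>|\Lambda_{n}|$. So for $1\leq j\leq n$ there is an irreducible representation $\sigma_{j}$ of $Spin(2n-2)$ with infinitesimal character $(\Lambda_{1},\dots,\widehat{\Lambda_{j}},\dots,\Lambda_{n})$, where the hat marks an omitted entry.

\begin{proposition}\label{prop:expansion}
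If $\Lambda\in\Xi_{m,+}$, $1\leq m\leq n+1$, then
\[
[\pi_{\Lambda}]
=\sum_{j=1}^{m-1}(-1)^{m-1-j}\,[I^{+}(\sigma_{j},\Lambda_{j}+\Lambda_{n+1},\nu_{j})]
+(-1)^{m-1}[V]
\]
for some $\nu_{j}\in(\lie{a}')^{\ast}$ and a module $V$ with $w(V)=w_{\eta}^{\infty}(V)=0$.
\end{proposition}

\begin{proof}
Let $j<m$. We shall apply Theorem~\ref{thm:Schmid} to $\Psi_{j}$ and $\beta_{j}$. The roots of $\Psi_{j}$ orthogonal to $\beta_{j}$ are $e_{j}+e_{n+1}$ and the elements of $\Delta_{c}^{+}$ which do not involve $e_{j}$. They all belong to $\Psi_{m}$, so $\Lambda$ is positive on them.

The element $A_{1}+A_{2}\in\lier{p}$ commutes with $T_{1},\dots,T_{n-1}$ and $Z$, which span $\Ker\beta_{n}$. Hence it lies in $\lie{g}_{\beta_{n}}+\lie{g}_{-\beta_{n}}$, and we may take $P_{\beta_{n}}=\bar{P}_{\R}$. Now conjugate by an element of $K_{\R}$ which moves the $j$-th coordinate plane of $\R^{2n}$ to the $n$-th place and keeps the other planes in order. This carries $\beta_{j}$ to $\beta_{n}$, and a suitable $P_{\beta_{j}}$ to $\bar{P}_{\R}$. In particular $L_{\beta_{j}}$ is connected. It carries $\Lambda$ to
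\[
(\Lambda_{1},\dots,\widehat{\Lambda_{j}},\dots,\Lambda_{n},\Lambda_{j};\Lambda_{n+1}),
\]
whose restriction to $\Ker\beta_{n}$ is the Harish-Chandra parameter of $\sigma_{j}\boxtimes D^{+}_{\Lambda_{j}+\Lambda_{n+1}}$. By Theorem~\ref{thm:Schmid} and \eqref{eq:walls},
\[
\Theta(\Psi_{j},\Lambda)+\Theta(\Psi_{j+1},\Lambda)
=[I^{+}(\sigma_{j},\Lambda_{j}+\Lambda_{n+1},\nu_{j})],
\qquad 1\leq j<m.
\]
Since $\Theta(\Psi_{m},\Lambda)=[\pi_{\Lambda}]$, the alternating sum of these identities is the required formula, with $\Theta(\Psi_{1},\Lambda)$ in place of $[V]$.

It remains to identify this last term. For $\Lambda'\in\mathcal{X}$, let $E(\Lambda')$ be the virtual $K_{\R}$-module which Weyl's character formula attaches to the infinitesimal character $\Lambda'+ne_{n+1}$, and let $\lie{p}^{-}$ act on it by zero. The family
\[
\Lambda'\longmapsto U(\lie{g})\otimes_{U(\lie{k}+\lie{p}^{-})}E(\Lambda')
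\]
satisfies (a), because $ne_{n+1}$ is half the sum of the roots in $\lie{p}^{+}$. It satisfies (b), by the tensor identity and the equality $E(\Lambda')\otimes F=\sum_{\mu}E(\Lambda'+\mu)$ of virtual $K_{\R}$-modules. For $\Lambda'\in\Xi_{1,+}$ it is Harish-Chandra's holomorphic discrete series, which is (c). So this family is $\Theta(\Psi_{1},\cdot)$.

Our $\Lambda$ is regular and $\Delta_{c}^{+}$-dominant, so $E(\Lambda)$ is an irreducible representation. Thus $\Theta(\Psi_{1},\Lambda)$ is the class of a generalized Verma module $V$, and
\[
\Dim V=\dim\lie{p}^{+}=2n<4n-2.
\]
It follows that $w_{\eta}^{\infty}(V)\leq w(V)=0$.
\end{proof}

\subsection{Restriction to $Spin(2n-3)$}

Keep $\Lambda\in\Xi_{m,\pm}$, and consider the $n-1$ non-empty sets
\[
J_{i}:=\{x\in\Lambda_{1}+\tfrac12+\Z\ \mid\ |\Lambda_{i}|>x>|\Lambda_{i+1}|\},
\qquad 1\leq i\leq n-1.
\]
A sequence $x_{1}>\dots>x_{n-2}$ taken from their union is the infinitesimal character of the representation $V_{\mu}^{Spin(2n-3)}$ with $\mu_{p}=x_{p}-n+p+\frac32$. For $1\leq i\leq n-1$, let $R_{i}$ be the direct sum of these representations over the sequences which have one term in each of $J_{1},\dots,\widehat{J_{i}},\dots,J_{n-1}$. Put $R_{0}=R_{n}=0$. If $n=2$, then $R_{1}$ is the character of $Spin(1)=\{\pm1\}$ which sends $-1$ to $(-1)^{2\Lambda_{1}}$.

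\begin{lemma}\label{lemma:branching}
\begin{enumerate}
\item
$\sigma_{j}|_{Spin(2n-3)}\simeq R_{j-1}\oplus R_{j}$ for $1\leq j\leq n$.
\item
If $2\leq m\leq n$, then $\dim R_{m-1}=d(\Lambda)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the classical branching rule (\cite[\S8.1]{GW}), written in terms of infinitesimal characters. The representation of $Spin(2n-2)$ with infinitesimal character $(y_{1},\dots,y_{n-1})$ restricts to the multiplicity-free sum over all $x$ with
\[
y_{1}>x_{1}>y_{2}>\dots>x_{n-2}>|y_{n-1}|,
\qquad x_{p}\in y_{1}+\tfrac12+\Z.
\]
Let $y$ be obtained from $(\Lambda_{1},\dots,\Lambda_{n})$ by deleting $\Lambda_{j}$. If $1<j<n$, the condition says that $x$ has one term in $J_{j-1}\cup J_{j}$ and one in every other $J_{i}$. So $x$ misses either $J_{j-1}$ or $J_{j}$, and we get $R_{j-1}\oplus R_{j}$. If $j=1$, then $x$ misses exactly $J_{1}$, and we get $R_{1}$. If $j=n$, then $x$ misses exactly $J_{n-1}$, and we get $R_{n-1}$.

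(2) The sequences in $R_{m-1}$ are those with $x_{p}\in J_{p}$ for $p\leq m-2$ and $x_{p}\in J_{p+1}$ for $p\geq m-1$. There is at least one. By \eqref{eq:Blattner}, these conditions read $\lambda_{p}\geq\mu_{p}\geq\lambda_{p+1}$ and $\lambda_{p+1}\geq\mu_{p}\geq|\lambda_{p+2}|$, respectively. They are the conditions in \eqref{eq:d}, with $\mu'_{q}=\mu_{m-2+q}$.
\end{proof}

\subsection{Algebraic and continuous Whittaker models}

\begin{proof}[Proof of Theorems~\ref{thm:algebraic} and \ref{thm:continuous}]
Let $\Lambda\in\Xi_{m,\pm}$, $1\leq m\leq n+1$. By Lemma~\ref{lemma:branching} (1),
\begin{equation}\label{eq:telescope}
\sum_{j=1}^{m-1}(-1)^{m-1-j}\,\sigma_{j}|_{Spin(2n-3)}=R_{m-1}
\end{equation}
as virtual representations. For $\Lambda\in\Xi_{m,+}$, apply $w$ and $w_{\eta}^{\infty}$ to Proposition~\ref{prop:expansion}. Proposition~\ref{prop:induced} and \eqref{eq:telescope} then give the upper sign case of
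\begin{equation}\label{eq:result}
w(\pi_{\Lambda})=4\dim R_{m-1},
\qquad
w_{\eta}^{\infty}(\pi_{\Lambda})=
\begin{cases}
\dim R_{m-1} & \text{if } \pm\eta_{2}>0,\\
0 & \text{if } \pm\eta_{2}<0.
\end{cases}
\end{equation}
The lower sign case follows on replacing $(\Lambda,\eta)$ by $(\kappa\Lambda,\eta\circ\kappa)$. This replacement preserves both dimensions and reverses the sign of $\eta_{2}$. It leaves $R_{m-1}$ unchanged, since $R_{m-1}$ depends only on $|\Lambda_{1}|,\dots,|\Lambda_{n}|$.

Now $R_{m-1}=0$ for $m=1$ and $m=n+1$, while $\dim R_{m-1}=d(\Lambda)>0$ for the other $m$. With Theorem~\ref{thm:quoted algebraic} (1), the first formula of \eqref{eq:result} proves Theorem~\ref{thm:algebraic}. By \eqref{eq:dual}, we have $\Lambda^{\ast}\in\Xi_{m,\mp}$ and $d(\Lambda^{\ast})=d(\Lambda)$ for $2\leq m\leq n$. So the second formula, applied to $\Lambda^{\ast}$, proves Theorem~\ref{thm:continuous}.
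\end{proof}

Formula \eqref{eq:alternating} is obtained by taking dimensions in \eqref{eq:telescope}.

\begin{remark}
The proof also explains why $Spin(2n-3)$ appears. The group $Spin(2n-2)$ fixes $X$ and acts on the root space of $f_{1}$ by its vector representation. So the stabilizer of $\eta$ in it is a copy of $Spin(2n-3)$, and this stabilizer acts on every $\Wh_{\eta}^{\infty}(V)$. A change of variables shows that the Jacquet integral commutes with the action. Hence, for $\eta_{2}>0$, the space $\Wh_{\eta}^{\infty}(I^{+}(\sigma,k,\nu))$ is the restriction of $\sigma^{\ast}$ to $Spin(2n-3)$. Representations of $Spin(2n-3)$ are self-dual and completely reducible. The argument above, carried out in its representation ring, therefore gives an isomorphism of $Spin(2n-3)$-modules
\[
\Wh_{\eta}^{\infty}(\pi_{\Lambda})\simeq R_{m-1}
\qquad(\Lambda\in\Xi_{m,\pm},\ \pm\eta_{2}>0).
\]
\end{remark}

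\begin{thebibliography}{99}

\bibitem{A}
N. Abe,
Generalized Jacquet modules of parabolically induced representations,
Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 419--473.

\bibitem{B}
E. P. van den Ban,
Uniform temperedness of Whittaker integrals for a real reductive group,
arXiv:2304.11044.

\bibitem{CHM}
W. Casselman, H. Hecht and D. Mili\v{c}i\'c,
Bruhat filtrations and Whittaker vectors for real groups,
Proc. Sympos. Pure Math. \textbf{68} (2000), 151--190.

\bibitem{C}
J. T. Chang,
Characteristic cycles of discrete series for $\R$-rank one groups,
Trans. Amer. Math. Soc. \textbf{341} (1994), 603--622.

\bibitem{GW}
R. Goodman and N. R. Wallach,
{\it Symmetry, Representations, and Invariants},
Grad. Texts in Math. \textbf{255}, Springer, 2009.

\bibitem{HO}
T. Hayata and T. Oda,
An explicit integral representation of Whittaker functions for the representations of the discrete series -- the case of $SU(2,2)$,
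J. Math. Kyoto Univ. \textbf{37} (1997), 519--530.

\bibitem{HM}
H. Hecht and D. Mili\v{c}i\'c,
Character identities and asymptotic behavior of matrix coefficients of discrete series,
Pacific J. Math. \textbf{121} (1986), 357--369.

\bibitem{Ko}
B. Kostant,
On Whittaker vectors and representation theory,
Invent. Math. \textbf{48} (1978), 101--184.

\bibitem{L}
T. E. Lynch,
{\it Generalized Whittaker vectors and representation theory},
Thesis, Massachusetts Institute of Technology, 1979.

\bibitem{M1}
H. Matumoto,
Whittaker vectors and the Goodman-Wallach operators,
Acta Math. \textbf{161} (1988), 183--241.

\bibitem{M2}
H. Matumoto,
$C^{-\infty}$-Whittaker vectors corresponding to a principal nilpotent orbit of a real reductive linear Lie group, and wave front sets,
Compositio Math. \textbf{82} (1992), 189--244.

\bibitem{S1}
W. Schmid,
On the characters of the discrete series. The Hermitian symmetric case,
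Invent. Math. \textbf{30} (1975), 47--144.

\bibitem{S2}
W. Schmid,
Two character identities for semisimple Lie groups,
in Non-commutative harmonic analysis, Lecture Notes in Math. \textbf{587}, Springer, 1977, 196--225.

\bibitem{SV}
W. Schmid and K. Vilonen,
Characteristic cycles and wave front cycles of representations of reductive Lie groups,
Ann. of Math. \textbf{151} (2000), 1071--1118.

\bibitem{T1}
K. Taniguchi,
Discrete series Whittaker functions on $Spin(2n,2)$,
J. Math. Sci. Univ. Tokyo \textbf{21} (2014), 1--59; arXiv:1010.2875.

\bibitem{T2}
K. Taniguchi,
On the self-adjoint properties of the standard Whittaker $(\lie{g},K)$-modules,
arXiv:2607.08245.

\bibitem{V1}
D. A. Vogan Jr.,
Gelfand-Kirillov dimension for Harish-Chandra modules,
Invent. Math. \textbf{48} (1978), 75--98.

\bibitem{V2}
D. A. Vogan Jr.,
{\it Representations of Real Reductive Lie Groups},
Progr. Math. \textbf{15}, Birkh\"auser, 1981.

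\bibitem{W}
N. R. Wallach,
{\it Real Reductive Groups II},
Academic Press, 1992.

\bibitem{Y}
H. Yamashita,
Embeddings of discrete series into induced representations of semisimple Lie groups, I,
Japan. J. Math. \textbf{16} (1990), 31--95.

\end{thebibliography}
\end{document}
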